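\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{theorem}{section}

\newcommand{\se}{\subseteq}
\newcommand{\sm}{\setminus}

\begin{document}

\title{On the strong chromatic index of graphs of Ore-degree eight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We settle a case of the Ore-degree analogue of the Erd\H{o}s--Ne\v{s}et\v{r}il conjecture posed by Chen, Huang, Yu and Zhou.
The strong chromatic index $\chi'_s(G)$ is the least number of induced matchings needed to partition the edges of a graph $G$, and the Ore-degree of $G$ is the largest value of $d(u)+d(v)$ over all edges $uv$.
We show that $\chi'_s(G)\le 20$ whenever $G$ has Ore-degree at most eight, and more generally whenever $d(u)d(v)\le 16$ for every edge $uv$.
The bound is attained by a blow-up of the 5-cycle.
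\end{abstract}

\maketitle

\section{Introduction}

All graphs in this paper are finite and simple.
Two distinct edges of a graph $G$ \emph{conflict} if they share an end or if some edge of $G$ joins an end of one to an end of the other.
The \emph{strong chromatic index} $\chi'_s(G)$ is the least number of colors in an edge-coloring of $G$ in which conflicting edges get different colors.
In 1985, Erd\H{o}s and Ne\v{s}et\v{r}il conjectured that $\chi'_s(G)\le \Delta^2+\lfloor \Delta/2\rfloor^2$ for every graph $G$ of maximum degree $\Delta$ (see~\cite{FSGT}).
The case $\Delta=3$ is due to Andersen~\cite{Andersen} and to Hor\'ak, He and Trotter~\cite{HHT}.
For $\Delta=4$, Cranston~\cite{Cranston} obtained the bound $22$, and Huang, Santana and Yu~\cite{HSY} lowered it to $21$.
The conjectured value $20$ was reached very recently by Wu and Peng (as reported in~\cite{LWS}) and by Liu, Wang and Shao~\cite{LWS}.
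At the other end of the range, Cheng and Wang~\cite{ChengWang} proved the conjecture for all $\Delta\ge 1275$.

We study a stronger conjecture, which allows vertices of large degree provided that their neighbors have small degree.
The \emph{Ore-degree} of $G$ is defined by
\[\theta(G):=\max\big\{d(u)+d(v): uv\in E(G)\big\}.\]
Chen, Huang, Yu and Zhou~\cite{CHYZ} conjectured that every graph $G$ of Ore-degree $\theta\ge 5$ satisfies
\begin{align}\label{eq:conj}
\chi'_s(G)\le \left\lfloor \frac{\theta^2}{4}\right\rfloor+\left\lfloor \frac{\theta}{4}\right\rfloor^2.
\end{align}
For $\theta=2\Delta$ this contains the Erd\H{o}s--Ne\v{s}et\v{r}il conjecture for maximum degree $\Delta$.

The bound~\eqref{eq:conj} is known for $\theta=5$, by work of Wu and Lin~\cite{WuLin}, and for $\theta=6$, by work of Nakprasit and Nakprasit~\cite{NN} and of Chen, Huang, Yu and Zhou~\cite{CHYZ}.
For $\theta=7$ it was verified for planar graphs by Nelson and Yu~\cite{NelsonYu}.
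For $\theta=9$, where~\eqref{eq:conj} predicts $24$ colors, Hu, Kong and Xue~\cite{HKX} showed that $28$ colors are enough.

For $\theta=8$ the predicted value is $20$.
Chen, Chen, Zhao and Zhou~\cite{CCZZ} proved that $21$ colors suffice.
The bound $20$ was obtained by Wang~\cite{Wang} for graphs of maximum average degree less than $113/31$, and the theorem on maximum degree four mentioned above gives it for graphs with no vertex of degree five or more.
Our main result proves the case $\theta=8$ in full. It needs only a bound on the product of adjacent degrees.

\begin{theorem}\label{thm:main}
Let $G$ be a graph in which $d(u)d(v)\le 16$ for every edge $uv$. Then
\[\chi'_s(G)\le 20.\]
In particular, this holds for every graph of Ore-degree at most eight.
\end{theorem}

To our knowledge, \eqref{eq:conj} remains open for $\theta=7$ and for every $\theta\ge 9$, and we make no claim about those values.

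A \emph{strong clique} is a set of pairwise conflicting edges.
For $e\in E(G)$, let $D(e)$ be the number of edges that conflict with $e$, and call $e$ \emph{heavy} if $D(e)\ge 20$.
Theorem~\ref{thm:main} is deduced from our second result, which limits how many conflicts the edges of a strong clique can have.

\begin{theorem}\label{thm:clique}
Let $G$ be a graph in which $d(u)d(v)\le 16$ for every edge $uv$, and let $Q$ be a strong clique of heavy edges in $G$. Then
\[\sum_{e\in Q}\big(D(e)-14\big)\le 108.\]
\end{theorem}

Liu, Wang and Shao~\cite{LWS} proved Theorem~\ref{thm:clique} for $4$-regular graphs and showed that $108$ is attained there.
They also found the coloring criterion that turns such an inequality into a coloring.
We use both of their results, and state them below as Theorems~\ref{thm:LWSclique} and~\ref{thm:LWScolor}.
What is new here is the treatment of strong cliques that meet a vertex of degree at least five.
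Counting a strong clique around a vertex that meets many of its edges is a method of \'Sleszy\'nska-Nowak~\cite{SN} and of Faron and Postle~\cite{FP}.
The notion of loss and the division into roots, spokes and remote edges are borrowed from~\cite{LWS}.

The rest of the paper is arranged as follows.
Section~\ref{sec:count} gives the extremal example and our estimates for $D(e)$.
Section~\ref{sec:structure} describes a strong clique around a vertex of degree five.
We prove Theorem~\ref{thm:clique} in Section~\ref{sec:clique} and Theorem~\ref{thm:main} in Section~\ref{sec:main}.

\section{Counting conflicts}\label{sec:count}

In this section we determine which edges can be heavy and estimate their number of conflicts.
For the remainder of the paper, $G$ is a graph such that
\begin{align}\label{eq:product}
d(u)d(v)\le 16 \qquad\text{for every } uv\in E(G).
\end{align}
Degrees and neighborhoods are taken in $G$ unless we say otherwise.
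For $Z\se V(G)$, we write $e(Z)$ for the number of edges with both ends in $Z$.

\subsection{The lower bound}

Take five disjoint sets $A_1,\ldots,A_5$ of two vertices each, and join every vertex of $A_i$ to every vertex of $A_{i+1}$, with indices modulo $5$.
The resulting graph is $4$-regular, so it has Ore-degree eight and satisfies~\eqref{eq:product}.
The neighborhoods of the ends of an edge between $A_i$ and $A_{i+1}$ cover everything except the independent set $A_{i+3}$.
Hence all $20$ edges conflict with one another, and Theorem~\ref{thm:main} cannot be improved.

\subsection{Upper bounds on the number of conflicts}

For an edge $e=uv$, set
\[Z(e):=\big(N(u)\cup N(v)\big)\sm\{u,v\}.\]
An edge conflicts with $e$ exactly when it has an end in $Z(e)$. Therefore
\begin{align}\label{eq:D}
D(e)=\sum_{z\in Z(e)}d(z)-e\big(Z(e)\big).
\end{align}
The \emph{loss} of $e$ is $\ell(e):=24-D(e)$, so $e$ is heavy if and only if $\ell(e)\le 4$.

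By~\eqref{eq:product}, the neighbors of a vertex of degree $k$ have degree at most $a(k):=\lfloor 16/k\rfloor$.
Put $h(k):=(k-1)a(k)$. The values of these functions are as follows.
\[
\begin{array}{c|ccccccccc}
k & 1&2&3&4&5&6&7&8& 9\le k\le 16\\ \hline
a(k) & 16&8&5&4&3&2&2&2& 1\\
h(k) & 0&8&10&12&12&10&12&14& k-1
\end{array}
\]

\begin{lemma}\label{lem:basic}
Let $e=uv$ be an edge with $d(u)\le d(v)$, and let $t$ be the number of common neighbors of $u$ and $v$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{it:24} We have $D(e)\le 24-4t-e(Z(e))$.
\item\label{it:types} If $e$ is heavy, then $(d(u),d(v))$ is one of
\[(2,4),\ (2,5),\ (2,7),\ (2,8),\ (3,3),\ (3,4),\ (3,5),\ (4,4).\]
\item\label{it:low} If $e$ is heavy and $d(u)\le 3$, then $t=0$ and $\ell(e)\ge 2+e(Z(e))$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $Z(e)$ consists of the $d(v)-1$ vertices of $N(v)\sm\{u\}$ and of $d(u)-1-t$ further neighbors of $u$.
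So~\eqref{eq:D} gives
\begin{align}\label{eq:Dbound}
D(e)\le h(d(u))+h(d(v))-t\cdot a(d(u))-e\big(Z(e)\big).
\end{align}
By~\eqref{eq:product} we have $d(u)\le 4$, and so $a(d(u))\ge 4$.
The sum $h(d(u))+h(d(v))$ is at most $15$ if $d(u)=1$, at most $22$ if $d(u)\in\{2,3\}$, and equal to $24$ if $d(u)=4$.
It is less than $20$ for the pairs $(2,2)$, $(2,3)$ and $(2,6)$.
All three assertions now follow from~\eqref{eq:Dbound}.
\end{proof}

We shall use Lemma~\ref{lem:basic}\ref{it:types} mostly through the following remark: if a heavy edge has an end of degree five and no end of degree two, then its other end has degree three.
The next two lemmas give more precise information on heavy edges with an end of degree three or two.

\begin{lemma}\label{lem:three}
Let $e=yw$ be a heavy edge with $d(y)=3$, and let $z,z'$ be the other two neighbors of $y$. Then
\[\ell(e)=2+\big(5-d(z)\big)+\big(5-d(z')\big)+\sigma+e\big(Z(e)\big),\quad\text{where}\quad \sigma:=12-\sum_{p\in N(w)\sm\{y\}}d(p).\]
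Each of the five summands is non-negative.
Moreover, $\sigma\ge 1$ if $d(w)\le 4$ and some neighbor of $w$ other than $y$ has degree at most three.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:basic}\ref{it:low}, the set $Z(e)$ is the disjoint union of $\{z,z'\}$ and $N(w)\sm\{y\}$, so the identity is a rearrangement of~\eqref{eq:D}.
We have $d(z),d(z'),d(w)\le 5$ by~\eqref{eq:product}, and $\sigma\ge 12-h(d(w))\ge 0$.
If $d(w)\le 3$, then $\sigma\ge 2$.
If $d(w)=4$, then $\sigma$ is the sum of the three non-negative numbers $4-d(p)$ with $p\in N(w)\sm\{y\}$, which gives the last assertion.
\end{proof}

\begin{lemma}\label{lem:two}
Let $e=uv$ be a heavy edge with $d(u)=2$, and let $w$ be the other neighbor of $u$.
Then $d(w)\ge 6$.
If $d(v)\le 5$, then $d(w)=8$, every vertex of $N(v)\sm\{u\}$ has degree $a(d(v))$, and $Z(e)$ is an independent set.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:basic}\ref{it:low} and~\eqref{eq:D},
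\[20\le D(e)=d(w)+\sum_{p\in N(v)\sm\{u\}}d(p)-e\big(Z(e)\big)\le d(w)+h(d(v)).\]
As $d(v)\le 8$, we have $h(d(v))\le 14$, and hence $d(w)\ge 6$.
If $d(v)\le 5$, then $h(d(v))\le 12$, while $d(w)\le 8$.
So equality holds throughout, which is the second assertion.
\end{proof}

For a set $Q$ of edges, let $V(Q)$ be the set of their ends.
The \emph{$Q$-degree} of a vertex is the number of edges of $Q$ that contain it, and the \emph{weight} of $Q$ is
\[W(Q):=\sum_{e\in Q}\big(D(e)-14\big)=\sum_{e\in Q}\big(10-\ell(e)\big).\]
By Lemma~\ref{lem:basic}\ref{it:low}, a heavy edge with an end of degree at most three contributes at most $8$ to the weight.

\section{The structure around a vertex of degree five}\label{sec:structure}

Throughout this section, $Q$ is a strong clique of heavy edges such that $V(Q)$ contains a vertex of degree five and no vertex of degree two.
By Lemma~\ref{lem:basic}\ref{it:types}, every vertex of $V(Q)$ has degree three, four or five.
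Our aim is to show that $W(Q)\le 108$.

Among the vertices of degree five, choose a vertex $x$ of largest $Q$-degree, and denote that $Q$-degree by $r$. Thus $1\le r\le 5$.
Let $Y:=N(x)$.
All vertices of $Y$ have degree at most three, and those in $V(Q)$ have degree exactly three.
We call a vertex \emph{outer} if it does not belong to $Y\cup\{x\}$.
For an outer vertex $w$, let $m(w):=|N(w)\cap Y|$.

\subsection{Roots and spokes}

We begin by showing that the edges of $Q$ stay away from the triangles through $x$.

\begin{lemma}\label{lem:indep}
Every vertex $y\in Y\cap V(Q)$ has exactly two outer neighbors and no neighbor in $Y$.
\end{lemma}

\begin{proof}
As $d(y)=3$, it is enough to exclude a neighbor $y'\in Y$.
If $y'$ exists, then $yx$ and $yy'$ lie in a triangle, so they are not heavy by Lemma~\ref{lem:basic}\ref{it:low}.
Hence the third edge $e$ at $y$ belongs to $Q$.
Now $d(y')\le 3$ and the edge $xy'$ lies inside $Z(e)$.
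Lemma~\ref{lem:three} gives $\ell(e)\ge 2+2+1=5$, although $e$ is heavy.
\end{proof}

It follows that the edges of $Q$ are of three kinds.
A \emph{root} joins $x$ to a vertex of $Y$, a \emph{spoke} joins a vertex of $Y$ to an outer vertex, and a \emph{remote edge} joins two outer vertices.
There are $r$ roots.
Let $b$ be the number of spokes and $f$ the number of remote edges, so that $|Q|=r+b+f$.

Consider a spoke $e=yw$ with $y\in Y$, and let $w'$ be the other outer neighbor of $y$.
Let $\lambda(w,w')$ be the number of common neighbors of $w$ and $w'$ other than $y$.
Inside $Z(e)$ there are $m(w)-1$ edges from $x$ to $N(w)\sm\{y\}$, and $\lambda(w,w')$ edges from $w'$ to $N(w)\sm\{y\}$.
Since $\ell(e)\le 4$, Lemma~\ref{lem:three} yields
\begin{align}\label{eq:spoke}
\big(5-d(w')\big)+\big(m(w)-1\big)+\lambda(w,w')+\eta(w)\le 2,
\end{align}
where $\eta(w):=1$ if $d(w)\le 4$ and $m(w)\ge 2$, and $\eta(w):=0$ otherwise.
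All four terms on the left of~\eqref{eq:spoke} are non-negative.

We also record when two spokes conflict.
Let $yw$ and $y'w'$ be spokes with $y,y'\in Y$.
By Lemma~\ref{lem:indep}, the vertices $y$ and $y'$ are not adjacent, and so
\begin{align}\label{eq:forced}
w\notin N(y')\ \text{ and }\ w'\notin N(y) \quad\Longrightarrow\quad ww'\in E(G).
\end{align}

Call a vertex of $Y$ \emph{double} if it lies in two spokes.
The next lemma shows that double vertices are rare.

\begin{lemma}\label{lem:double}
Any two double vertices $y$ and $y'$ have a common outer neighbor $w$ with $d(w)=5$ and $m(w)=2$.
\end{lemma}

\begin{proof}
Let $w_1,w_2$ be the outer neighbors of $y$, and let $w_3,w_4$ be those of $y'$.

Suppose first that these four vertices are distinct.
By~\eqref{eq:forced}, both $w_1$ and $w_2$ are adjacent to both $w_3$ and $w_4$.
Hence $\lambda(w_1,w_2)\ge 2$, and~\eqref{eq:spoke} for the spoke $yw_1$ gives $d(w_2)=5$.
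By symmetry $d(w_4)=5$.
As $w_2w_4$ is an edge, this contradicts~\eqref{eq:product}.

So we may assume that $w_1=w_3=:w$, and then $m(w)\ge 2$.
If also $w_2=w_4$, then $\lambda(w,w_2)\ge 1$, because $y'$ is adjacent to $w$ and $w_2$.
If $w_2\ne w_4$, then $w_2w_4$ is an edge by~\eqref{eq:forced}.
In that case one of its ends has degree at most four, and by the symmetry between $y$ and $y'$ we may assume that $d(w_2)\le 4$.
Either way,
\[\big(5-d(w_2)\big)+\lambda(w,w_2)\ge 1.\]
Applying~\eqref{eq:spoke} to the spoke $yw$, we get $(m(w)-1)+\eta(w)\le 1$.
Therefore $m(w)=2$ and $\eta(w)=0$, and the latter means that $d(w)=5$.
\end{proof}

\begin{lemma}\label{lem:spokes}
We have $b\le 7$. If $r=1$, then $b\le 6$.
\end{lemma}

\begin{proof}
The number of spokes is at most five plus the number of double vertices.
Suppose that $y_1,y_2,y_3$ are distinct double vertices.
For $i<j$, let $w_{ij}$ be the common outer neighbor of $y_i$ and $y_j$ given by Lemma~\ref{lem:double}.
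It has degree five, and $y_i$ and $y_j$ are its only neighbors in $Y$.
By~\eqref{eq:forced} for the spokes $y_1w_{13}$ and $y_2w_{23}$, the vertices $w_{13}$ and $w_{23}$ are adjacent, which contradicts~\eqref{eq:product}.
So there are at most two double vertices, and $b\le 7$.

If there are two double vertices, then Lemma~\ref{lem:double} provides a vertex of degree five that lies in two spokes.
By the choice of $x$, this forces $r\ge 2$.
\end{proof}

\subsection{Remote edges}

Let $R\se Y$ be the set of the $r$ vertices $y$ for which $xy$ is a root.
A remote edge conflicts with every root, and its ends are not adjacent to $x$. Hence
\begin{align}\label{eq:cover}
R\se N(p)\cup N(q)\qquad\text{for every remote edge } pq.
\end{align}

For an outer vertex $w$, let $\rho(w):=|N(w)\cap R|$.
If $\rho(w)\ge 1$, then $d(w)\le 5$, and we define the \emph{cost} of $w$ by
\[c(w):=\big(5-d(w)\big)+\big(m(w)-1\big).\]
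Both brackets are non-negative.
Now let $y\in R$ have outer neighbors $w$ and $w'$.
The set $Z(xy)$ contains $m(w)-1$ edges from $w$ to $Y\sm\{y\}$ and $m(w')-1$ edges from $w'$ to $Y\sm\{y\}$.
By Lemma~\ref{lem:three},
\begin{align}\label{eq:root}
2+c(w)+c(w')\le \ell(xy)\le 4.
\end{align}
In particular, every cost is at most two.

\begin{lemma}\label{lem:remote}
The number of remote edges satisfies the following bounds.
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{it:r1} If $r=1$, then either $f\le 4$, or $f\le 6$ and the root has loss four.
\item\label{it:r2} If $r=2$, then $f\le 4$.
\item\label{it:r3} If $r=3$, then $f\le 3$.
\item\label{it:r4} If $r\ge 4$, then $f\le 1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For~\ref{it:r1}, let $R=\{y\}$ and let $w,w'$ be the outer neighbors of $y$.
By~\eqref{eq:cover}, each remote edge contains $w$ or $w'$.
Such a vertex lies in at most one remote edge if it has degree five, by the choice of $x$, and in at most three otherwise.
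So $f\le 4$ if $w$ or $w'$ has degree five.
If neither does, then $f\le 6$ and $c(w),c(w')\ge 1$, and hence $\ell(xy)=4$ by~\eqref{eq:root}.

For~\ref{it:r2}, let $R=\{y,y'\}$ and let $j\in\{0,1,2\}$ be the number of common outer neighbors of $y$ and $y'$.
Each common outer neighbor lies in at most two remote edges.
Indeed, this follows from the choice of $x$ if it has degree five, and otherwise it has at most two neighbors besides $y$ and $y'$.
By~\eqref{eq:cover}, every other remote edge joins one of the remaining $2-j$ outer neighbors of $y$ to one of the remaining $2-j$ outer neighbors of $y'$.
Thus $f\le 2j+(2-j)^2\le 4$.

For~\ref{it:r3}, call an outer vertex $w$ \emph{wide} if $\rho(w)\ge 2$.
A wide vertex has cost at least one, and by~\eqref{eq:cover} every remote edge has a wide end.
If there is at most one wide vertex, then $f\le 5-2=3$.
So assume that there are at least two, and that $f\ge 1$.
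As $|R|=3$, any two wide vertices have a common neighbor in $R$.
By~\eqref{eq:root}, every wide vertex $w$ then has cost exactly one, which means that $d(w)=5$ and $m(w)=2$.

Let $pq$ be a remote edge with $p$ wide, so that $d(q)=3$.
Let $y$ be the vertex of $R$ that is not adjacent to $p$.
By~\eqref{eq:cover} we have $q\in N(y)$, and hence $c(q)=2$.
By~\eqref{eq:root}, the other outer neighbor of $y$ has cost zero, and therefore degree five.
Neither outer neighbor of $y$ has cost one, so no wide vertex is adjacent to $y$.
Consequently each wide vertex is adjacent to both vertices of $R\sm\{y\}$, and there are at most two wide vertices.
By~\eqref{eq:cover}, every remote edge joins a wide vertex to an outer neighbor of $y$. That neighbor has degree three, so it is $q$.
Thus $f\le 2$ in this case.

For~\ref{it:r4}, we first note that every outer vertex $w\in V(Q)$ satisfies
\begin{align}\label{eq:rho}
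\rho(w)\le d(w)-2,
\end{align}
and that equality implies $\rho(w)\ge 1$ and $c(w)=2$.
This is clear if $\rho(w)=0$, since $d(w)\ge 3$.
Otherwise it follows from $4+\rho(w)-d(w)\le c(w)\le 2$.
Now let $pq$ be a remote edge.
By~\eqref{eq:cover}, \eqref{eq:rho} and Lemma~\ref{lem:basic}\ref{it:types},
\[4\le r\le \rho(p)+\rho(q)\le d(p)+d(q)-4\le 4.\]
Hence each end of each remote edge has a neighbor in $R$ and has cost two.
By~\eqref{eq:root}, a vertex of $R$ has at most one outer neighbor of cost two, and by~\eqref{eq:cover} that neighbor is $p$ or $q$.
So $pq$ is the only remote edge.
\end{proof}

We can now bound the weight of $Q$.

\begin{lemma}\label{lem:five}
Let $Q$ be a strong clique of heavy edges such that $V(Q)$ contains a vertex of degree five and no vertex of degree two. Then $W(Q)\le 108$.
\end{lemma}

\begin{proof}
Roots and spokes have an end of degree three, so each contributes at most $8$ to $W(Q)$.
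The same holds for a remote edge with an end of degree three.
Any other remote edge $e$ has two ends of degree four.
Then $Z(e)$ consists of at most six vertices of degree at most four, and by~\eqref{eq:cover} it includes the $r$ vertices of $R$, which have degree three.
So $D(e)\le 24-r$ by~\eqref{eq:D}, and $e$ contributes at most $10-r$.

Suppose that $r\ge 2$. Then every edge of $Q$ contributes at most $8$.
Lemma~\ref{lem:remote} gives $r+f\le 6$, and Lemma~\ref{lem:spokes} gives $b\le 7$.
Therefore $W(Q)\le 13\cdot 8=104$.

Suppose that $r=1$. Then $b\le 6$ by Lemma~\ref{lem:spokes}, and each remote edge contributes at most $9$.
In the two cases of Lemma~\ref{lem:remote}\ref{it:r1} we obtain, respectively,
\[W(Q)\le 8+6\cdot 8+4\cdot 9=92 \qquad\text{and}\qquad W(Q)\le 6+6\cdot 8+6\cdot 9=108.\qedhere\]
\end{proof}

\section{Proof of Theorem~\ref{thm:clique}}\label{sec:clique}

Two kinds of strong cliques are not covered by Lemma~\ref{lem:five}.
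We first deal with those that meet both a vertex of degree two and a vertex of large degree.

\begin{lemma}\label{lem:degtwo}
Let $Q$ be a strong clique of heavy edges such that $V(Q)$ contains a vertex of degree two and a vertex of degree at least five. Then $W(Q)\le 104$.
\end{lemma}

\begin{proof}
Suppose first that every vertex of $V(Q)$ has degree at most five.
Choose $uv\in Q$ with $d(u)=2$, so that $d(v)\in\{4,5\}$ by Lemma~\ref{lem:basic}\ref{it:types}.
By Lemma~\ref{lem:two}, the other neighbor of $u$ has degree eight, and so it is not in $V(Q)$.
Hence every edge of $Q\sm\{uv\}$ meets $N(v)\sm\{u\}$, and by the same lemma all vertices of this set have degree $a(d(v))$.
If $d(v)=4$, then these vertices have degree four and their neighbors have degree at most four, so $V(Q)$ has no vertex of degree five, contrary to our assumption.
Thus $d(v)=5$, and $N(v)\sm\{u\}$ consists of four vertices of degree three.
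It follows that $|Q|\le 1+4\cdot 3=13$ and that every edge of $Q$ has an end of degree at most three.
Therefore $W(Q)\le 13\cdot 8=104$.

Now suppose that $Q$ contains an edge $uv$ with $d(v)\ge 6$.
Then $d(u)=2$, and the other neighbor $w$ of $u$ satisfies $6\le d(w)\le 8$ by Lemma~\ref{lem:two} and~\eqref{eq:product}.
Every edge of $Q$ meets $N(v)\cup\{w\}$, and all neighbors of $v$ and of $w$ have degree at most two.
So every edge of $Q$ can be written as $zp$ with $d(z)=2$.
By Lemmas~\ref{lem:basic}\ref{it:types} and~\ref{lem:two}, both neighbors of $z$ have degree at least four.
With this convention, $Q$ is the union of the three sets
\begin{align*}
Q_1&:=\{zp\in Q: p=v\},\\
Q_2&:=\{zp\in Q: z\in N(v),\ p\ne v\},\\
Q_3&:=\{zp\in Q: z\notin N(v),\ p=w\}.
\end{align*}

We claim that $|Q_2|\le 3$.
If all edges of $Q_2$ have the same end $p$, then for $zp\in Q_2$ the set $Z(zp)$ contains $|Q_2|-1$ edges at $v$, and the claim follows from Lemma~\ref{lem:basic}\ref{it:low}.
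Otherwise, consider $zp,z'p'\in Q_2$ with $p\ne p'$.
As $N(z)=\{v,p\}$ and $N(z')=\{v,p'\}$, these edges conflict only if $pp'\in E(G)$, and then $d(p)=d(p')=4$ by~\eqref{eq:product}.
So the ends $p$ of the edges $zp\in Q_2$ have degree four and are pairwise adjacent.
By Lemma~\ref{lem:two}, each of them has only one neighbor of degree two, and no three of them form a triangle.
Hence $|Q_2|\le 2$ in this case.

Next we claim that $|Q_1|+|Q_3|\le 8$.
If $Q_3$ is empty, this holds because $d(v)\le 8$.
Otherwise, fix $zw\in Q_3$ and let $z'v\in Q_1$.
These two edges are disjoint.
The vertex $z$ is adjacent neither to $v$ nor to $z'$, as $z\notin N(v)$ and $d(z')=2$, and $w$ is not adjacent to $v$ by~\eqref{eq:product}.
Since the two edges conflict, $z'$ is adjacent to $w$.
Thus the ends of degree two of the edges in $Q_1\cup Q_3$ are distinct neighbors of $w$, and $|Q_1|+|Q_3|\le d(w)\le 8$.

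We conclude that $|Q|\le 11$. Each edge of $Q$ contributes at most $8$, so $W(Q)\le 88$.
\end{proof}

The remaining cliques will be transferred to a $4$-regular graph, where the following result of Liu, Wang and Shao~\cite[Theorem~2]{LWS} applies.

\begin{theorem}[Liu--Wang--Shao]\label{thm:LWSclique}
Let $G^*$ be a $4$-regular graph, and let $D^*(e)$ be the number of edges of $G^*$ that conflict with $e$.
If $Q$ is a strong clique in $G^*$ and $D^*(e)\ge 20$ for every $e\in Q$, then $\sum_{e\in Q}(D^*(e)-14)\le 108$.
\end{theorem}

The ends of the edges of our clique may have neighbors of degree greater than four, so we cannot simply enlarge $G$.
We discard those neighbors and check that no edge of the clique ends up with fewer conflicts.

\begin{lemma}\label{lem:degfour}
Let $Q$ be a strong clique of heavy edges such that every vertex of $V(Q)$ has degree at most four. Then $W(Q)\le 108$.
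\end{lemma}

\begin{proof}
Let $S:=V(Q)$.
Form $G_1$ from $G[S]$ by attaching new vertices of degree one until every vertex of $S$ has degree four.
Starting from $G_1$, repeatedly take two disjoint copies of the current graph and join the two copies of each vertex of degree less than four.
After at most three steps we reach a $4$-regular graph $G^*$ that contains $G_1$ as an induced subgraph.
Since $G^*[S]=G[S]$, the set $Q$ is a strong clique in $G^*$.

Fix $e=uv\in Q$.
Let $Z^*$ be the set $Z(e)$ computed in $G^*$, and let $t^*$ and $t$ be the numbers of common neighbors of $u$ and $v$ in $G^*$ and in $G$.
The vertices $u$ and $v$ already have degree four in $G_1$, so $Z^*\se V(G_1)$.
The only neighbor in $G_1$ of a vertex of $Z^*\sm S$ is one of $u$ and $v$.
Hence $t^*\le t$, and the edges of $G^*$ inside $Z^*$ are exactly the edges of $G$ inside $Z(e)\cap S$.
As $|Z^*|=6-t^*$, the identity~\eqref{eq:D} in $G^*$ and Lemma~\ref{lem:basic}\ref{it:24} in $G$ give
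\[D^*(e)=4(6-t^*)-e\big(Z(e)\cap S\big)\ge 24-4t-e\big(Z(e)\big)\ge D(e)\ge 20.\]
Theorem~\ref{thm:LWSclique} now yields $W(Q)\le \sum_{e\in Q}(D^*(e)-14)\le 108$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:clique}]
If every vertex of $V(Q)$ has degree at most four, we apply Lemma~\ref{lem:degfour}.
So assume that some vertex of $V(Q)$ has degree at least five.
If $V(Q)$ also contains a vertex of degree two, we apply Lemma~\ref{lem:degtwo}.
If it does not, then all degrees in $V(Q)$ are at most five by Lemma~\ref{lem:basic}\ref{it:types}, and we apply Lemma~\ref{lem:five}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

The last ingredient is the coloring criterion of Liu, Wang and Shao~\cite[Corollary~1]{LWS}, which holds for arbitrary graphs.

\begin{theorem}[Liu--Wang--Shao]\label{thm:LWScolor}
Let $H$ be a graph of maximum degree at most $24$.
Suppose that
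\[\sum_{v\in K}\big(d_H(v)-14\big)\le 109\]
for every clique $K$ of $H$ whose vertices all have degree at least $20$ in $H$.
Then $\chi(H)\le 20$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $H$ be the graph with vertex set $E(G)$ in which two vertices are adjacent when they conflict in $G$.
Then $\chi(H)=\chi'_s(G)$, and $d_H(e)=D(e)$ for every $e\in E(G)$.
By Lemma~\ref{lem:basic}\ref{it:24}, the maximum degree of $H$ is at most $24$.
A clique of $H$ whose vertices all have degree at least $20$ is a strong clique of heavy edges in $G$, so it has weight at most $108$ by Theorem~\ref{thm:clique}.
Hence Theorem~\ref{thm:LWScolor} applies, and $\chi'_s(G)\le 20$.

Finally, if $\theta(G)\le 8$, then $d(u)d(v)\le (d(u)+d(v))^2/4\le 16$ for every edge $uv$. This proves the last assertion of the theorem.
\end{proof}

\end{document}
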